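\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short construction of a simple \Cs{}\\
with a finite and an infinite projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of R\o rdam's theorem that a simple,
separable, nuclear \Cs{} in the UCT class can contain both an infinite and a
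non-zero finite projection, and that it can be chosen to be a crossed product
by $\Z$ of an inductive limit of type~I \Cs s.

The example is generated by the creation operators on a direct sum of line
bundles over a product of spheres. Its simplicity follows from one limit
formula, and the finite projection is detected by the vacuum vector. The
crossed product description is obtained afterwards from the gauge action.
\end{abstract}

\section{Introduction}

In the most familiar simple \Cs s the non-zero projections are all of one
kind. They are finite in a UHF-algebra, as in a factor of type II$_1$, and
infinite in a Cuntz algebra $\cO_n$, as in a factor of type III. Cuntz asked in
the 1970's whether both kinds can occur in the same simple \Cs.

R\o rdam showed in \cite{Ror} that they can. Using the Euler class techniques
of Villadsen (\cite{Vil1}, \cite{Vil2}), he gave first a non-exact example and
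then a nuclear one. His main result, \cite[Theorem~6.10]{Ror}, provides a
separable inductive limit $D$ of type~I \Cs s and an automorphism $\alpha$ of
$D$ such that $D\rtimes_\alpha\Z$ is simple and nuclear, lies in the UCT class,
and contains an infinite and a non-zero finite projection. We give a shorter
proof of this theorem in its entirety (Theorem~\ref{thm:main}).

The proof in \cite{Ror} starts from an endomorphism of the multiplier algebra
$\cM(C(X)\otimes\cK)$, where $X$ is an infinite product of $2$-spheres, and
finds $D$ inside the associated inductive limit. A projection is followed
through this limit with the help of recursively defined matchings, and then
through the regular representation of the crossed product. Simplicity requires
a study of the invariant ideals of $D$, proper outerness of the powers of
$\alpha$, and a theorem of Olesen and Pedersen. The later treatments known to
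us keep the inductive limit of multiplier algebras. They are Suzuki's
equivariant version \cite{Suz}, on which Ma and Zheng build in \cite{MZ}, and
the groupoid model of Keuppens and Mart\'{\i}nez \cite{KM}.

We work instead with a single unital algebra $A$ of operators on a Fock module
over $C(X)$, and none of the steps just listed is needed. The algebra resembles
$\cO_\infty$, with the generating isometries replaced by line bundles.
Compressing an element of $A$ by the $j$th of these bundles gives nearly a
scalar when $j$ is large, and simplicity follows at once. If the range
projection of the first bundle were infinite, it would contain the range of an
isometry. This isometry would send the vacuum vector to a section without zeros
of a sum of line bundles, and an Euler class forbids that. Both the spheres and
the summands of the Fock module are indexed by words, so there is no matching to
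construct. The crossed product plays no part in these arguments. It is supplied
at the end by Takai duality.

The geometric input remains R\o rdam's. The maps $f_j$ and the twisting bundles
in Section~\ref{sec:fock} are those of \cite[Section~5]{Ror}, indexed
differently, and Proposition~\ref{prop:euler} is a special case of
\cite[Proposition~3.2]{Ror}. Our use of the vacuum vector is a counterpart of
\cite[Lemmas~4.4 and~6.4]{Ror}, and the filtration in Lemma~\ref{lm:typeI} is
modelled on \cite[Lemma~6.6]{Ror}. The algebra $A$ is a Toeplitz algebra in the
sense of Pimsner \cite{Pim}, and its bimodule comes from a twisted topological
graph as in \cite{DKM} and \cite{Li}. The compression argument descends from
Cuntz' treatment of $\cO_\infty$ in \cite{Cun2}; see Kumjian \cite{Kum} for
other simple Toeplitz algebras. What we contribute is the observation that the
whole proof can be carried out on the Fock module, and the short arguments that
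result. No result of \cite{Ror} is assumed.

\section{Finite and infinite projections}

A projection $q$ in a \Cs{} $A$ is \emph{infinite} if some $v\in A$ satisfies
$v^*v=q$, $vv^*\le q$ and $vv^*\ne q$. Otherwise it is \emph{finite}. Such a
$v$ lies in $qAq$, so the property depends only on this corner. We need one
observation of Cuntz (\cite{Cun1}).

\begin{lemma}\label{lm:cuntz}
If $q$ is an infinite projection in a simple unital \Cs{} $A$, then $A$ contains
an isometry $s$ with $qs=s$.
\end{lemma}

\begin{proof}
Take $v$ as above and put $r=q-vv^*$. As $r\neq0$ and $A$ is simple and unital,
$\sum_{k=1}^n a_k^*ra_k=1$ for some $a_1,\dots,a_n\in A$. From $qv=v$ and
$rv=0$ we get $(v^kr)^*(v^lr)=\delta_{kl}\,r$ for $k,l\ge1$. So we can take
$s=\sum_{k=1}^n v^kra_k$.
\end{proof}

\section{Line bundles over a product of spheres}

Let $W$ be the countable set of finite words in the alphabet $\Z$, including
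the empty word $\varepsilon$. We write $|w|$ for the length of $w$ and $vw$ for
concatenation. For $I\subseteq W$ and a letter $j$ we put
$Ij=\{vj : v\in I\}$. Our base space is the compact metrizable space
\[
X=(S^2)^W,
\]
with points $x=(x_v)_{v\in W}$. Let $\zeta$ be the tautological Hermitian line
bundle over $S^2=\C P^1$, and let $\zeta_v$ be its pull-back along
$x\mapsto x_v$. For a finite set $I\subseteq W$ put
$\zeta_I=\bigotimes_{v\in I}\zeta_v$. This is the trivial line bundle when $I$
is empty.

The Euler class $e(\,\cdot\,)$ of complex vector bundles is natural, turns
direct sums into products and tensor products of line bundles into sums, and
vanishes on any bundle that has a section without zeros (see \cite{MS}).

\begin{proposition}\label{prop:euler}
Let $S\subseteq W$ be finite and non-empty. For each $w\in S$ let
$I_w\subseteq W$ be a finite set containing $w$. Then every continuous section
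of $\bigoplus_{w\in S}\zeta_{I_w}$ has a zero.
\end{proposition}

\begin{proof}
Restrict to a copy of $(S^2)^S$ obtained by fixing the coordinates outside $S$.
There $\zeta_v$ is trivial for $v\notin S$. The classes $t_v=e(\zeta_v)$,
$v\in S$, commute and have square zero, and by the K\"unneth theorem their
product generates $H^{2|S|}((S^2)^S,\Z)\cong\Z$. The Euler class of the
restricted bundle is
\[
\prod_{w\in S}\ \sum_{v\in I_w\cap S}t_v\;=\;m\prod_{v\in S}t_v ,
\]
where $m$ is the number of permutations $\rho$ of $S$ with $\rho(w)\in I_w$ for
all $w$. The identity is one of them, so this class is not zero.
\end{proof}

\section{A Fock module}\label{sec:fock}

Enumerate $W$ as $v_1=\varepsilon,v_2,v_3,\dots$, and for $j\in\Z$ put
$F_j=\{v_i : 1\le i\le j\}$. Thus $F_j$ is empty for $j\le0$, and
$F_1=\{\varepsilon\}$. Let $c_1,c_2,\dots$ run through a countable dense subset
of $X$, visiting each of its points infinitely often. For $j\in\Z$ define
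$f_j\colon X\to X$ by
\[
f_j(x)_v=\begin{cases}(c_j)_v,& v\in F_j,\\ x_{vj},& v\notin F_j.\end{cases}
\]
Then
\begin{equation}\label{eq:constant}
\lim_{j\to+\infty}\|a\circ f_j-a(c_j)1\|=0,\qquad a\in C(X).
\end{equation}
Indeed, the norm is eventually zero if $a$ depends on finitely many
coordinates, and such functions are dense in $C(X)$.

For a Hermitian line bundle $\lambda$ over $X$, let $\Gamma(\lambda)$ be the
right Hilbert $C(X)$-module of its continuous sections. (See \cite{Lan} for
Hilbert modules and their interior tensor products.) Put
\[
E_j=\Gamma(\zeta_{F_jj}),\qquad\text{with left action}\quad
a\cdot\xi=\xi\,(a\circ f_j),\quad a\in C(X).
\]
Put $E_\varepsilon=C(X)$, and put $E_w=E_{j_1}\otimes\cdots\otimes E_{j_n}$ for
$w=j_1\cdots j_n$, with tensor products taken over $C(X)$. Then
$E_v\otimes E_w=E_{vw}$. The point of the twist by $\zeta_{F_jj}$ is that it
replaces the line bundles which $f_j$ makes trivial:

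\begin{lemma}\label{lm:words}
Define finite sets $I_w\subseteq W$ by $I_\varepsilon=\emptyset$ and
$I_{wj}=(I_w\cup F_j)j$. Then $E_w\cong\Gamma(\zeta_{I_w})$ as right Hilbert
modules. If $w$ begins with the letter $1$, then $w\in I_w$.
\end{lemma}

\begin{proof}
The map $\xi\otimes\eta\mapsto(\xi\circ f_j)\otimes\eta$ is the usual unitary
from $\Gamma(\zeta_I)\otimes E_j$ onto
$\Gamma(f_j^*\zeta_I\otimes\zeta_{F_jj})$. The bundle $f_j^*\zeta_v$ is trivial
for $v\in F_j$ and equals $\zeta_{vj}$ for $v\notin F_j$. Hence
\[
f_j^*\zeta_I\otimes\zeta_{F_jj}\;\cong\;
\zeta_{(I\setminus F_j)j}\otimes\zeta_{F_jj}\;\cong\;\zeta_{(I\cup F_j)j},
\]
and the first claim follows by induction on $|w|$. So does the second, because
$I_1=\{1\}$ and because $w\in I_w$ implies $wj\in I_{wj}$.
\end{proof}

The \emph{Fock module} is $\cF=\bigoplus_{w\in W}E_w$, and its \emph{vacuum
vector} is $\Omega=1\in E_\varepsilon$. Let $P_j$ be the projection of $\cF$
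onto the sum of those $E_w$ for which $w$ begins with $j$.

\begin{lemma}\label{lm:nosection}
There is no $\sigma\in P_1\cF$ for which $\ip\sigma\sigma$ is invertible in
$C(X)$.
\end{lemma}

\begin{proof}
The series $\ip\sigma\sigma=\sum_w\ip{\sigma_w}{\sigma_w}$, taken over the words
beginning with $1$, converges in norm. If its sum is invertible, then so is the
partial sum over some finite set $S$. By Lemma~\ref{lm:words},
$(\sigma_w)_{w\in S}$ is then a section of $\bigoplus_{w\in S}\zeta_{I_w}$
without zeros, contrary to Proposition~\ref{prop:euler}.
\end{proof}

\section{A unital example}

Call $\xi\in E_w$ \emph{homogeneous} of degree $\deg\xi=|w|$. Its creation
operator $T_\xi\colon\eta\mapsto\xi\otimes\eta$ is an adjointable operator on
$\cF$ of norm $\|\xi\|$, and $T_\xi\Omega=\xi$. The adjoint is given by
$T_\xi^*(\eta\otimes\eta')=\ip\xi\eta\cdot\eta'$ for $\eta\in E_w$, and it
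vanishes on $E_v$ if $v$ does not begin with $w$. {\bf Let $A$ be the \Cs{}
generated by the operators $T_\xi$, $\xi$ homogeneous.} It is separable. We
identify $a\in C(X)=E_\varepsilon$ with $T_a$, so that $C(X)$ is a unital
subalgebra of $A$.

The formulas above give, for homogeneous $\xi$ and $\eta$,
\begin{equation}\label{eq:rel}
T_\xi T_\eta=T_{\xi\otimes\eta},\qquad\qquad
T_\xi^*T_\eta=T_\chi\quad\text{if }\deg\xi\le\deg\eta,
\end{equation}
where $\chi=T_\xi^*\eta$ is homogeneous of degree $\deg\eta-\deg\xi$. (Check the
second relation on elementary tensors $\eta$.) In particular
$T_\xi^*T_\eta=\ip\xi\eta$ when the degrees are equal. It follows that the
\emph{monomials} $T_\xi T_\eta^*$ span a dense $^*$-subalgebra of $A$.

Using a partition of unity, choose for each $j$ finitely many sections
$\xi_{j,k}\in E_j$ with $\sum_k\ip{\xi_{j,k}}{\xi_{j,k}}=1$. As the fibres are
one-dimensional, $\sum_k\xi_{j,k}\ip{\xi_{j,k}}\eta=\eta$ for all
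$\eta\in E_j$. Therefore
\[
P_j=\sum_kT_{\xi_{j,k}}T_{\xi_{j,k}}^*\in A.
\]
Define unital completely positive maps $\Psi_j\colon A\to A$ and
$\Phi\colon A\to C(X)$ by
\[
\Psi_j(b)=\sum_kT_{\xi_{j,k}}^*\,b\,T_{\xi_{j,k}},\qquad\qquad
\Phi(b)=\ip\Omega{b\Omega}.
\]

\begin{lemma}\label{lm:limit}
For every $b\in A$ we have
$\lim_{j\to+\infty}\|\Psi_j(b)-\Phi(b)(c_j)1\|=0$.
\end{lemma}

\begin{proof}
All the maps involved are linear contractions, so we may assume that
$b=T_\xi T_\eta^*$. If $\xi$ and $\eta$ have degree zero, then $b\in C(X)$,
$\Phi(b)=b$ and $\Psi_j(b)=b\circ f_j$, and \eqref{eq:constant} applies.
Otherwise we may assume, after taking adjoints, that $\xi\in E_w$ with
$w\neq\varepsilon$. Then $T_\xi^*\Omega=0$, so $\Phi(b)=0$. Moreover
$T_{\xi_{j,k}}^*T_\xi=0$, and hence $\Psi_j(b)=0$, unless $j$ is the first
letter of $w$.
\end{proof}

\begin{theorem}\label{thm:unital}
The separable unital \Cs{} $A$ is simple, its unit is infinite, and $P_1$ is a
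non-zero finite projection in $A$.
\end{theorem}

\begin{proof}
Let $J$ be a proper closed two-sided ideal in $A$, and let $b\in J$. Each
$\Psi_j(b)$ lies in $J$, so passing to $A/J$ in Lemma~\ref{lm:limit} gives
$\Phi(b)(c_j)\to0$. By the choice of the points $c_j$ this means that
$\Phi(b)=0$. Thus $\Phi$ vanishes on $J$, and so
\[
\ip\xi{b\eta}=\Phi(T_\xi^*bT_\eta)=0
\]
for all $b\in J$ and all homogeneous $\xi,\eta$. Hence $J=0$, and $A$ is simple.

Since $F_0$ is empty, $E_0$ contains a section $\xi$ with $\ip\xi\xi=1$. Then
$T_\xi$ is an isometry with $T_\xi^*\Omega=0$, so the unit is infinite.

Clearly $P_1\ne0$. If $P_1$ were infinite, Lemma~\ref{lm:cuntz} would give an
isometry $s\in A$ with $P_1s=s$. Then $s\Omega\in P_1\cF$ and
$\ip{s\Omega}{s\Omega}=1$, which Lemma~\ref{lm:nosection} rules out.
\end{proof}

\section{The example as a crossed product}

For $z\in\T$, conjugation by the unitary that multiplies each $E_w$ by
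$z^{|w|}$ is an automorphism $\gamma_z$ of $A$ with
$\gamma_z(T_\xi)=z^{\deg\xi}T_\xi$. This defines a continuous action of $\T$,
the gauge action. Put
\[
D=A\rtimes_\gamma\T,
\]
and let $\alpha$ be the automorphism of $D$ that generates the dual action of
$\Z$. The algebra $D$ is separable.

\begin{lemma}\label{lm:typeI}
$D$ is the closure of an increasing union of type~I sub-\Cs s $D_N$, $N\ge1$.
\end{lemma}

\begin{proof}
Let $u_z\in\cM(D)$ be the unitaries implementing $\gamma$, and put
$e_n=\int_\T z^{-n}u_z\,dz\in D$ for $n\in\Z$. These are mutually orthogonal
projections, the sets $Ae_n$ span a dense subspace of $D$, and
\begin{equation}\label{eq:shift}
T_\xi e_n=e_{n+\deg\xi}T_\xi .
\end{equation}
So the elements $T_\xi e_nT_\eta^*$, with $\xi,\eta$ homogeneous, span a dense
subspace of $D$. Let $D_N$ be the closed span of those with $n\ge-N$. It is
self-adjoint. If $\deg\eta\le\deg\xi'$, then $T_\eta^*T_{\xi'}=T_\chi$ as in
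\eqref{eq:rel}, and
\[
(T_\xi e_nT_\eta^*)(T_{\xi'}e_mT_{\eta'}^*)=
\begin{cases}T_{\xi\otimes\chi}\,e_mT_{\eta'}^*,& n=m+\deg\chi,\\
0,&\text{otherwise.}\end{cases}
\]
The case $\deg\eta>\deg\xi'$ follows by taking adjoints. Hence $D_N$ is a \Cs.

Let $\pi$ be a non-zero irreducible representation of $D_N$. We must show that
its image contains a non-zero compact operator. For $m\ge-N$, the three factors
in $T_\xi e_mT_\eta^*=(T_\xi e_m)e_m(T_\eta e_m)^*$ lie in $D_N$, so $\pi$
annihilates this element if $\pi(e_m)=0$. There is therefore a least $n\ge-N$
with $\pi(e_n)\ne0$. The element $e_n(T_\xi e_mT_\eta^*)e_n$ is annihilated by
$\pi$ if $-N\le m<n$. By \eqref{eq:shift} it is zero if $m>n$, and it belongs
to the commutative algebra $C(X)e_n$ if $m=n$. Thus $\pi(e_nD_Ne_n)$ is
commutative. It acts irreducibly on the range of $\pi(e_n)$, so $\pi(e_n)$ has
rank one.
\end{proof}

Two standard results complete the proof. Takai's duality theorem \cite{Tak}
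says that $(C\rtimes_\beta\T)\rtimes_{\hat\beta}\Z\cong C\otimes\cK$ for every
continuous action $\beta$ of $\T$ on a \Cs{} $C$. The UCT class $\cN$ consists
of separable nuclear \Cs s, contains all separable \Cs s of type~I, and is
closed under countable inductive limits, crossed products by $\Z$, and stable
isomorphism (\cite{RS}, \cite[Section~22.3]{Bla}).

\begin{theorem}[R\o rdam]\label{thm:main}
The separable \Cs{} $D$ and its automorphism $\alpha$ have the following
properties.
\begin{enumerate}
\item[(i)] $D$ is an inductive limit of \Cs s of type~I.
\item[(ii)] $D\rtimes_\alpha\Z$ is simple, and it contains both an infinite
projection and a non-zero finite projection.
\item[(iii)] $D\rtimes_\alpha\Z$ is a nuclear \Cs{} in the UCT class $\cN$.
\end{enumerate}
Moreover, $D\rtimes_\alpha\Z\cong A\otimes\cK$, so the unital \Cs{} $A$ is also
nuclear and in $\cN$.
\end{theorem}

\begin{proof}
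Part (i) is Lemma~\ref{lm:typeI}, and it implies (iii) by the permanence
properties of $\cN$. Takai duality gives $D\rtimes_\alpha\Z\cong A\otimes\cK$.
By Theorem~\ref{thm:unital} this algebra is simple, and for a rank one
projection $p\in\cK$ the projection $1\otimes p$ is infinite, while
$P_1\otimes p$ is non-zero and finite.
\end{proof}

\section{Applications of the construction}

The corollaries in \cite[Section~7]{Ror}, among them the failure of Elliott's
classification conjecture in its original form, use only the statement of
Theorem~\ref{thm:main}. The first two can be read off directly from $A$.

\begin{corollary}
The simple, unital, separable, nuclear \Cs{} $A$ is infinite but not purely
infinite. Its corner $C=P_1AP_1$ is finite, while $M_2(C)$ is infinite.
\end{corollary}

\begin{proof}
The hereditary subalgebra $C$ has a finite unit, and so it contains no infinite
projection. Since $\zeta$ is a summand of the trivial bundle of rank two, we can
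take the family $(\xi_{1,k})_k$ to have two members. The column $V$ with entries
$T_{\xi_{1,1}}$ and $T_{\xi_{1,2}}$ satisfies $V^*V=1$ and
$VV^*\le P_1\oplus P_1$. Hence $P_1\oplus P_1$ is infinite.
\end{proof}

We finish by recovering the non-exact example of \cite[Theorem~5.6]{Ror} from
Section~\ref{sec:fock}. Here the argument stays close to the original one. Put
$E=\bigoplus_{j\in\Z}E_j$, so that
$E^{\otimes n}=\bigoplus_{|w|=n}E_w\subseteq\cF$. Let $B$ be the inductive limit
of the algebras $\cL(E^{\otimes n})$, $n\ge1$, of adjointable operators, along
the maps $b\mapsto b\otimes1$. These maps are injective because $f_0$ is
surjective.

\begin{proposition}
The unital \Cs{} $B$ is simple and non-exact, its unit is infinite, it contains
a non-zero finite projection, and $K_0(B)=K_1(B)=0$.
\end{proposition}

\begin{proof}
The words in non-positive letters give a direct summand $\ell^2(C(X))$ of the
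countably generated module $E^{\otimes n}$. By Kasparov's stabilization theorem
(\cite[Chapter~6]{Lan}), $E^{\otimes n}\cong\ell^2(C(X))$. So each
$\cL(E^{\otimes n})$ is isomorphic to $\cM(C(X)\otimes\cK)$, which has trivial
$K$-theory (\cite[Proposition~12.2.1]{Bla}) and contains a unital copy of the
non-exact algebra $B(\ell^2)$ (see \cite{Was}). It remains to prove simplicity
and to find the finite projection.

A non-zero closed two-sided ideal of $B$ contains a non-zero positive element
$b$ of some $\cL(E^{\otimes n})$. Choose $\xi\in E^{\otimes n}$ with
$a=\ip\xi{b\xi}\neq0$. By \eqref{eq:constant}, $a\circ f_j$ is invertible for
some $j$. Take a unitary $U\colon E^{\otimes(n+2)}\to E$ of right modules, and
define $V_k\in\cL(E^{\otimes(n+2)})$ by
$V_k\eta=\xi\otimes\xi_{j,k}\otimes U\eta$. Then the ideal contains the
invertible element $\sum_kV_k^*(b\otimes1\otimes1)V_k=U^*(a\circ f_j)U$. Hence
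$B$ is simple.

Let $q\in\cL(E)$ be the projection onto $E_1$. Its image in
$\cL(E^{\otimes n})$ is the restriction of $P_1$. If $q$ were infinite in $B$,
we could approximate the isometry from Lemma~\ref{lm:cuntz} to find $n$ and
$t\in\cL(E^{\otimes n})$ with $\|t^*P_1t-1\|<1$. For $\eta\in E^{\otimes n}$
with $\ip\eta\eta=1$, the vector $\sigma=P_1t\eta$ would then contradict
Lemma~\ref{lm:nosection}.
\end{proof}

\end{document}
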